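# A Short Proof of Monotonicity for Real Cubic Maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

This note gives a direct proof that the real cubic maps with a given topological entropy form a connected set. The problem was studied by Dawson, Galeeva, Milnor and Tresser [DGMT], whose main result is the chain

*Generic Hyperbolicity ⇒ Connected Bone Conjecture ⇒ Monotonicity Conjecture.*

We prove the second and third statements outright, and independently of each other (Theorems 1 and 2). Both implications follow. The conclusions are known, but the earlier proofs that I know of rest on rigidity theorems for maps with infinite critical orbits. Here the complex analysis is confined to the measurable Riemann mapping theorem and Teichmüller's theorem for a finitely punctured sphere. No kneading theory, model family, transversality or density of hyperbolicity is needed.

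Section 2 describes the parameter triangle and recalls three facts about entropy. Section 3 states the two conjectures and reviews earlier work. Section 4 lifts Teichmüller maps through a cubic. Section 5 contains the main step, a degree argument which moves the critical values while preserving the dynamics on a finite set. This is applied to bones in Section 6 and to entropy in Section 7.

## 2. Cubic Maps and their Entropy.

Let $I=[0,1]$, and let $\overline T$ be the triangle of pairs $\mathbf v=(v_1,v_2)$ with $1\ge v_1\ge v_2\ge0$. We work with maps of shape $+-+$. The shape $-+-$ is covered at the end of §7.

> **Lemma 1.** *For each $\mathbf v\in\overline T$ there is exactly one real cubic $f_{\mathbf v}$ with positive leading coefficient which fixes $0$ and $1$ and has critical points $0\le c_1\le c_2\le1$ with $f_{\mathbf v}(c_i)=v_i$. It depends continuously on $\mathbf v$.*

**Proof.** Such a cubic has the form $G\circ A$, where $A$ is affine and increasing and $G(z)=z^3-3a^2z+b$ with $a\ge0$. The critical values $b\pm2a^3$ determine $a$ and $b$. Then $A(0)$ must be the unique solution of $G=0$ in $(-\infty,-a]$, and $A(1)$ the unique solution of $G=1$ in $[a,\infty)$. These solutions exist, are distinct, and vary continuously. ∎

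(Compare [DGMT, §2].) We identify $\mathbf v$ with $f_{\mathbf v}$. This map carries its three *branches*
$$L_1=[0,c_1],\qquad L_2=[c_1,c_2],\qquad L_3=[c_2,1]$$
homeomorphically onto $[0,v_1]$, $[v_2,v_1]$ and $[v_2,1]$. By compactness, the three inverse maps are jointly continuous in the point and the parameter. On the edge $E=\{v_1=v_2\}$ the map is monotone. Off $E$ we have $0<c_1<c_2<1$.

Write $\ell(f)$ for the number of *laps*, or maximal intervals of monotonicity, of $f$ on $I$. We use three standard facts about the topological entropy $h$. (See [MSz], [ALM, Ch. 4] and [MT, §4].)

- **(H1)** $h(f)=\lim_n\frac1n\log\ell(f^{\circ n})=\inf_n\frac1n\log\ell(f^{\circ n})$.
- **(H2)** The function $h:\overline T\to[0,\log3]$ is continuous.
- **(H3)** If $0<\lambda<h(f)$, then for arbitrarily large $n$ there are at least $e^{n\lambda}$ disjoint closed intervals, each of which is mapped by $f^{\circ n}$ over the union of all of them.

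In particular $h=0$ on $E$, and $h=\log3$ at the corner $(1,0)$.

## 3. The Two Conjectures.

Let $\mathbf o$ be a cyclic permutation of $\{1,\dots,p\}$ with $p\ge2$. The *left bone* $B_-(\mathbf o)\subset\overline T$ consists of the maps for which $c_1$ lies on a periodic orbit $x_1<\dots<x_p$ with $x_i\mapsto x_{\mathbf o(i)}$. The *right bone* $B_+(\mathbf o)$ is defined in the same way using $c_2$. An *isentrope* is a level set of $h$ in $\overline T$.

> **Connected Bone Conjecture.** *Each non-empty bone is a simple arc.*
>
> **Monotonicity Conjecture.** *Each isentrope is connected.*

Heckman [He] proved enough of generic hyperbolicity to exclude closed loops in bones. Using this, Milnor and Tresser [MT] completed the program of [DGMT]. Bruin and van Strien [BvS] proved monotonicity in every degree, and Kozlovski [K] gave a much shorter proof. Both of these depend on the rigidity theorem for real polynomials [KSvS]. (Only degree three is treated here.)

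Levin, Shen and van Strien [LSvS], extending Tsujii [Ts], obtained monotonicity along bones from a positive transversality property. They asked whether that property could simplify the proofs based on rigidity. Gao [G] used it to exclude bone-loops for unimodal quadratic rational maps, but his argument also needs density of hyperbolicity.

## 4. Teichmüller Maps and their Lifts.

Call a quasiconformal homeomorphism $\varphi$ of $\mathbf C$ *admissible* if it commutes with complex conjugation and fixes $0$ and $1$. It is then increasing on $\mathbf R$. Let $\mu_\varphi$ be its Beltrami coefficient. By the measurable Riemann mapping theorem [A], each conjugation-symmetric Beltrami coefficient with $\|\mu\|_\infty<1$ belongs to exactly one admissible map.

Fix a finite set $P\subset I$ consisting of $0$, $1$ and $r\ge1$ further points. The strictly increasing maps $P\to I$ fixing $0$ and $1$ form an open simplex $\Delta\subset\mathbf R^r$. The functions
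$$q(z)=\frac{R(z)}{\prod_{x\in P}(z-x)},\qquad R\ \text{a real polynomial of degree}<r,$$
form an $r$-dimensional real vector space, with norm $\|q\|=\iint_{\mathbf C}|q|$. Let $D$ be its open unit ball. For $q\in D$, the *Teichmüller map* $\varphi_q$ is the admissible map with Beltrami coefficient $\|q\|\,\bar q/|q|$, where $\varphi_0$ is the identity. The value $\varphi_q(z)$ is continuous in $(q,z)$.

> **Teichmüller's Theorem.** *(a) The map $q\mapsto\varphi_q|_P$ is a homeomorphism from $D$ onto $\Delta$.*
>
> *(b) If an admissible map $\psi$ agrees with $\varphi_q$ on $P$, then $\|\mu_\psi\|_\infty\ge\|q\|$, with equality only when $\psi=\varphi_q$.*

This is the usual theorem for the sphere punctured at $P\cup\{\infty\}$, restricted to symmetric maps. (See [Ab] or [Hu].) Indeed, admissible maps which agree on $P$ are isotopic relative to $P$, and the extremal map in such an isotopy class is symmetric because it is unique.

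**Definition.** The *lift* of an admissible map $\varphi$ through $f\in\overline T$ is the admissible map $\psi$ with $\mu_\psi=(\mu_\varphi\circ f)\,\overline{f'}/f'$. Note that $\|\mu_\psi\|_\infty=\|\mu_\varphi\|_\infty$.

> **Lemma 2.** *If $\psi$ is the lift of $\varphi$ through $f=f_{\mathbf v}$, then*
> $$g\circ\psi=\varphi\circ f,\qquad\text{where } g=f_{(\varphi(v_1),\,\varphi(v_2))},\tag{1}$$
> *and $\psi$ carries each branch of $f$ onto the corresponding branch of $g$. For $\varphi=\varphi_q$ and $x\in I$, the point $\psi(x)$ is continuous in $(\mathbf v,q,x)$.*

**Proof.** The map $\varphi\circ f\circ\psi^{-1}$ is holomorphic and proper of degree three, and it commutes with conjugation. So it is a real cubic. It fixes $0$ and $1$, tends to $+\infty$ at $+\infty$, and has critical points $\psi(c_i)$ with values $\varphi(v_i)$. By Lemma 1 it equals $g$. On $L_j(f)$ we therefore have $\psi=(g|_{L_j(g)})^{-1}\circ\varphi\circ f$, which gives the continuity. ∎

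> **Lemma 3.** *If the lift of $\varphi_q$ through $f$ agrees with $\varphi_q$ on $P$, then $q=0$.*

**Proof.** By (b), the lift equals $\varphi_q$. Suppose $q\ne0$. Comparing Beltrami coefficients, we find that the rational function $(q\circ f)(f')^2/q$ is positive almost everywhere, and hence is a non-zero constant. At infinity, $q$ behaves like a multiple of $z^{-m}$ with $m\ge3$. The quotient then behaves like a multiple of $z^{4-2m}$, and tends to zero. This is a contradiction. ∎

**Remark.** The lift is Thurston's pullback, and Lemma 3 is his uniqueness argument. (Compare [MTh], [DH].) Note that $P$ need not be invariant, and need not contain the critical values.

## 5. Moving the Critical Values.

Let $f_t$, $0\le t\le1$, be a path in $\overline T$ starting at $f$. For each $x\in P$, let $x_t$ be a path in $I$ starting at $x$, constant when $x$ is $0$ or $1$. Given $(t,q)\in[0,1]\times D$, write $\varphi=\varphi_q$, let $\psi$ be its lift through $f_t$, and let $g=\varphi\circ f_t\circ\psi^{-1}$. By Lemma 2, the map $g\in\overline T$ depends continuously on $(t,q)$.

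**Definition.** The pair $(t,q)$ is a *solution* if
$$\psi(x_t)=\varphi(x)\qquad\text{for all }x\in P.$$
Thus $(0,0)$ is a solution, with $g=f$. Let $\Gamma$ be its connected component in the set of solutions.

The paths $x_t$ will nearly always be chosen as follows. We say that $x\in L_j(f)$ *keeps its value in* $L_j$ if $x_t$ is the point of $L_j(f_t)$ with $f_t(x_t)=f(x)$. This makes sense as long as $f(x)$ stays in the image of that branch. For such a point $x$, every solution satisfies
$$\varphi(x)\in L_j(g)\qquad\text{and}\qquad g(\varphi(x))=\varphi(f(x)).\tag{2}$$
So if $P$ is invariant and all of its points keep their values, then $g$ acts on $\varphi(P)$ exactly as $f$ acts on $P$.

> **Lemma 4.** *Either $\Gamma$ contains a solution with $t=1$, or there is a **collision**: a sequence in $\Gamma$ along which $g$ tends to a map $g_\infty\in\overline T$, while $\varphi|_P$ tends to a non-decreasing map $u:P\to I$ which is not injective.*

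**Proof.** The solutions are the zeros of the continuous map
$$\Phi_t(q)=\big(\varphi(x)-\psi(x_t)\big)_{x\in P\smallsetminus\{0,1\}}\in\mathbf R^r.$$
By Lemma 3, the only zero of $\Phi_0$ is $q=0$. We first show that it has local degree $\pm1$.

For $t=0$, define $\sigma(q)\in D$ by requiring that $\varphi_{\sigma(q)}=\psi$ on $P$. The map $\sigma$ is continuous by (a), and $\|\sigma(q)\|\le\|q\|$ by (b). Consider the homotopy
$$q\mapsto(\varphi_q-\varphi_{s\sigma(q)})|_{P\smallsetminus\{0,1\}},\qquad0\le s\le1.$$
At $s=1$ this is $\Phi_0$. For $s<1$ a zero satisfies $q=s\sigma(q)$, and hence $q=0$. At $s=0$ it is a homeomorphism onto an open set, by (a). So the local degree is $\pm1$.

Now suppose that $\Gamma$ is compact and misses $t=1$. A compact component of a locally compact Hausdorff space has arbitrarily small neighborhoods which are compact and open. Hence $\Gamma$ has a relatively open neighborhood $W$, with compact closure in $[0,1)\times D$, whose relative boundary contains no solution. The Brouwer degree of $\Phi_t$ on the slice $\{q:(t,q)\in W\}$ is then independent of $t$. But it is $\pm1$ for $t=0$, and it is $0$ for $t=1$, where the slice is empty.

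Thus if $\Gamma$ misses $t=1$, it is closed but not compact, so it contains a sequence with $\|q\|\to1$. By (a), $\varphi|_P$ approaches the boundary of $\Delta$ along this sequence. A convergent subsequence gives a collision. ∎

**Remark.** The last two paragraphs are the continuation principle of Leray and Schauder [LS]. The degree computation is a topological counterpart of positive transversality in [Ts] and [LSvS]. For other fixed point arguments with the real pullback map, compare [dMvS, §II.4] and [vS]. The step which I have not seen elsewhere is to let the Teichmüller map of $P$ carry along critical values that lie outside $P$.

## 6. Half-Bones, and the Connected Bone Conjecture.

Conjugation by $x\mapsto1-x$ exchanges left and right bones, so it suffices to consider a non-empty left bone $B=B_-(\mathbf o)$. It misses $E$, since an increasing map has no orbit of period $p\ge2$. For $f\in B$, let $P(f)$ consist of the orbit $x_1<\dots<x_p$ together with $x_0=0$ and $x_{p+1}=1$. Extend $\mathbf o$ so as to fix $0$ and $p+1$.

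The sequence $\mathbf o(0),\dots,\mathbf o(p+1)$ is not increasing. Since $f$ has shape $+-+$, it must rise up to some index $j$, fall down to some index $m>j$, and then rise again. These indices depend only on $\mathbf o$.

The sequence rises at least as far as the index of $c_1$. If it rose at the next step too, then the next point would lie beyond $c_2$, and the sequence would never fall. Hence $c_1=x_j$. The fall before $m$ and the rise after $m$ now give $x_{m-1}<c_2<x_{m+1}$. So $\mathbf o$ prescribes a branch containing each $x_i$ other than $x_m$.

**Definition.** The two *half-bones* are the subsets of $B$ on which $x_m\in L_2$ and $x_m\in L_3$ respectively. A *center* is a map which lies in both, so that $x_m=c_2$. Note that $v_2\le f(x_m)$ throughout $B$, with equality precisely at a center.

Let $H$ be either half-bone. On $H$, every $x_i$ has a prescribed branch.

> **Lemma 5.** *The set $H$ is compact. Each of its components contains a center, and also a map with $v_2=0$.*

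**Proof.** Consider a sequence in $H$ which converges to a map $g$, with each $x_i$ converging. We claim that the limits of the $x_i$ are distinct. Otherwise two adjacent points have a common limit $z$. Both are fixed by the $p$-th iterate, so the mean value theorem gives $(g^{\circ p})'(z)=1$. But at least one of them lies on the critical cycle, so $(g^{\circ p})'(z)=0$. This proves the claim. It follows that $g\in H$, so $H$ is compact.

Now take $f\in H$ and $P=P(f)$, and let $w$ be either $f(x_m)$ or $0$. Hold $v_1$ fixed and move $v_2$ linearly to $w$. Let each $x_i$ keep its value in its prescribed branch. This is possible because $f(x_i)\ge f(x_m)\ge w$ for $i\ge j$.

The point $c_1$ keeps the value $v_1$, so $(c_1)_t=c_1(f_t)$. Hence every solution has $\varphi(c_1)=c_1(g)$. Together with (2), this shows that $g\in H$ and $P(g)=\varphi(P)$. By the claim there is no collision. So Lemma 4 joins $f$, within $H$, to a map $g$ with $v_2(g)=\varphi(w)$. This is a center if $w=f(x_m)$, and it has $v_2=0$ if $w=0$. ∎

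For $f,g\in H$, let $\varphi_{fg}$ be the Teichmüller map which carries $P(f)$ onto $P(g)$, and set
$$\delta(f,g)=v_2(g)-\varphi_{fg}(v_2(f)).$$

> **Lemma 6.** *The number $\delta(f,g)$ is continuous in $g$. If $f\ne g$, then $\delta(f,g)$ and $\delta(g,f)$ are non-zero and have opposite signs.*

**Proof.** Continuity follows from (a). A map and its inverse have the same dilatation, so (b) gives $\varphi_{gf}=\varphi_{fg}^{-1}$. Since this map is increasing, the two signs are opposite.

Suppose that $\delta(f,g)=0$. Since $v_1(f)\in P(f)$, the map $\varphi=\varphi_{fg}$ then carries both critical values of $f$ to those of $g$. So its lift $\psi$ through $f$ satisfies (1) with this same $g$. The points $\psi(x_i(f))$ and $x_i(g)$ lie in the same branch of $g$ and have the same image, so they are equal. By Lemma 3, $\varphi$ is the identity, and therefore $f=g$. ∎

> **Theorem 1.** *Each non-empty bone is a simple arc.*

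**Proof.** By Lemma 5, $B$ has a center, which lies in both half-bones. Two centers have $\delta=0$, so the center is unique. By Lemma 5 again, each half-bone $H$ is compact and connected. It has more than one point, since $v_2>0$ at the center.

For $f\in H$, Lemma 6 splits $H\smallsetminus\{f\}$ into the two open sets
$$\{g:\delta(f,g)>0\}\qquad\text{and}\qquad\{g:\delta(f,g)<0\}.$$
Thus $f$ is a cut point unless one of these sets is empty. Call $f$ *extreme* in that case. By the sign rule of Lemma 6, each of the two sets can be empty for at most one $f$.

A non-degenerate metric continuum with at most two non-cut points is an arc [N, Ch. 6]. So $H$ is an arc, and its endpoints are precisely the extreme points. The center $f$ is extreme, since $\delta(f,g)=v_2(g)-g(x_m(g))\le0$ for all $g\in H$. Hence $B$ consists of two arcs which meet only in a common endpoint. ∎

**Remark.** Half-bones and centers come from [DGMT]. The idea of ordering a continuum by a continuous choice of sign on pairs is classical. (Compare [Mi].)

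## 7. Laps, Zigzags, and the Monotonicity Conjecture.

We will show that the sets $\{h<\eta\}$ and $\{h>\eta\}$ are connected, by moving the critical values inward for the first and outward for the second. These are the motions used for stunted sawtooth maps in [DGMT, §4]. Lemma 4 makes them available for cubics.

> **Lemma 7.** *For any $n,N\ge1$, the set $\{f\in\overline T:\ell(f^{\circ n})\le N\}$ is connected and contains $E$.*

**Proof.** Let $f\notin E$. We will join $f$ to a map whose $n$-th iterate has fewer laps, by a connected set of maps $g$ with $\ell(g^{\circ n})\le\ell(f^{\circ n})$. Repeating this step, we must arrive at the connected set $E$, where the lap number is $1$.

Let $Z_i(f)$ be the set of critical points of $f^{\circ i}$ in $I$. Thus $Z_0=\emptyset$, and $Z_{i+1}$ consists of $c_1$, $c_2$ and the preimages in $I$ of points of $Z_i$. Since $f\notin E$, the set $Z_n(f)$ lies in $(0,1)$, and each of its points is a turning point of $f^{\circ n}$. Hence $P=Z_n(f)\cup\{0,1\}$ has $\ell(f^{\circ n})+1$ points.

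Let $a<c_1<b$ be the neighbors of $c_1$ in $P$, so that $b\le c_2$. Hold $v_2$ fixed, and lower $v_1$ linearly to $\max(f(a),f(b))$. Set $(c_1)_t=c_1(f_t)$, and let every other point of $P$ keep its value in its branch. In particular $(c_2)_t=c_2(f_t)$. At $t=1$, the path of $a$ or of $b$ meets the path of $c_1$. Since $\varphi$ is injective, there can be no solution with $t=1$. So Lemma 4 gives a collision.

We claim that every solution satisfies
$$Z_i(g)\subset\varphi(Z_i(f))\qquad\text{for }0\le i\le n.$$
Assume this for some $i<n$, and let $z\in Z_{i+1}(g)$. If $z$ is critical for $g$, then $z$ is $\varphi(c_1)$ or $\varphi(c_2)$. Otherwise $g(z)=\varphi(y)$ with $y\in Z_i(f)\subset(0,1)$. Then $\psi^{-1}(z)$ is interior to some branch $L_j(f_t)$, and $f_t$ maps it to $y$. Since $f_t(L_j(f_t))\subset f(L_j(f))$, there is a point $x$ interior to $L_j(f)$ with $f(x)=y$. This point lies in $Z_{i+1}(f)$ and keeps its value, so $x_t=\psi^{-1}(z)$. Hence $z=\varphi(x)$, and the claim follows by induction.

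Thus $g^{\circ n}$ is monotone between consecutive points of $\varphi(P)$, so that $\ell(g^{\circ n})\le\ell(f^{\circ n})$ throughout $\Gamma$. In the limit, $g_\infty^{\circ n}$ is monotone between consecutive points of $u(P)$, which has fewer points than $P$. The maps $g$ coming from $\Gamma$, together with $g_\infty$, form the required connected set. ∎

**Definition.** For odd $k\ge3$, a *$k$-zigzag* for a map $F$ is a sequence $a_0<\dots<a_k$ in $I$ with $F(a_i)=a_0$ for even $i$ and $F(a_i)=a_k$ for odd $i$. Let $Y(n,k)$ be the set of $f\in\overline T$ for which $f^{\circ n}$ has a $k$-zigzag.

For every $\eta\ge0$ we have
$$\{h>\eta\}=\bigcup_{(\log k)/n>\eta}Y(n,k).\tag{3}$$
Indeed, a $k$-zigzag for $F$ forces $\ell(F^{\circ i})\ge k^i$ for all $i$, so $h\ge(\log k)/n$ on $Y(n,k)$. Conversely, suppose that $h(f)>\lambda>\eta$. Apply (H3) with $n$ large, discarding one interval if necessary. This gives intervals $J_0<\dots<J_k$ with $k\ge3$ odd and $k>e^{n\eta}$. Choose fixed points $a_0\in J_0$ and $a_k\in J_k$ of $f^{\circ n}$. Then choose in each remaining $J_i$ a preimage of $a_0$ or of $a_k$, according to the parity of $i$.

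> **Lemma 8.** *If $Y(n,k)$ is non-empty, then it is connected and contains the corner $(1,0)$.*

**Proof.** Let $f\in Y(n,k)$, with zigzag $a_0,\dots,a_k$. Evidently $f\notin E$. Let $P$ be the union of $\{0,1\}$ and the $f$-orbits of the $a_i$. This set is finite and invariant. We join $f$ to the corner within $Y(n,k)$, by induction on the number of points of $P$.

Move $\mathbf v$ linearly to $(1,0)$, and let each point of $P$ keep its value in some branch containing it. This is possible because the images of the branches only grow. By (2), every solution has $g\circ\varphi=\varphi\circ f$ on $P$. So the points $\varphi(a_i)$ form a zigzag for $g^{\circ n}$, and $g\in Y(n,k)$. If $\Gamma$ reaches $t=1$, then $g$ has critical values $(\varphi(1),\varphi(0))=(1,0)$ there, and we are done.

Otherwise there is a collision, and $g_\infty\circ u=u\circ f$ on $P$. Between $\varphi(a_0)$ and $\varphi(a_k)$, the derivative of $g^{\circ n}$ takes both of the values $0$ and $1$. The second derivative of $g^{\circ n}$ on $I$ is bounded uniformly over $\overline T$. Hence $u(a_0)<u(a_k)$.

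Consecutive points $u(a_i)$ therefore have different images under $g_\infty^{\circ n}$. So they are distinct, and form a $k$-zigzag. Their orbits, together with $0$ and $1$, make up $u(P)$, which has fewer points than $P$. The induction hypothesis now applies to $g_\infty$, which is joined to $f$ within $Y(n,k)$. ∎

> **Theorem 2.** *For each $h_0\in[0,\log3]$, the isentrope $\{f\in\overline T:h(f)=h_0\}$ is connected.*

**Proof.** For $\eta>0$, (H1) shows that $\{h<\eta\}$ is the union over $n$ of the sets $\{\ell(f^{\circ n})<e^{n\eta}\}$. It is connected by Lemma 7. For $0\le\eta<\log3$, the set $\{h>\eta\}$ is connected by (3) and Lemma 8. For $\eta<0$ it is the whole triangle.

Thus for each $\epsilon>0$, the closures of $\{h<h_0+\epsilon\}$ and $\{h>h_0-\epsilon\}$ are continua whose union is $\overline T$. A closed disk is *unicoherent*: two continua which cover it have connected intersection [W]. These intersections form a nested family of non-empty continua as $\epsilon\to0$. By (H2), their common part is the isentrope, which is therefore a continuum. ∎

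**Remark (the shape $-+-$).** The cubics of this shape are the maps $1-f_{\mathbf v}$. They exchange $0$ and $1$, and their critical values satisfy $0\le v_1\le v_2\le1$. Sections 4 and 5 apply with the sign of the leading coefficient reversed. In Sections 6 and 7, reverse the order on the set of values, so that maxima become minima, the corner is $(0,1)$, and the edge $v_2=0$ becomes $v_2=1$.

For bones of this shape one assumes $p\ge3$, as in [DGMT]. Extend $\mathbf o$ so as to exchange $0$ and $p+1$. The resulting sequence is not monotone, since a decreasing permutation has order at most two. In Lemma 5, use the $2p$-th iterate, which fixes both endpoints. With these changes, the same proofs give Theorems 1 and 2 for this shape.

## References.

[A] L. Ahlfors, *Lectures on Quasiconformal Mappings*, Van Nostrand, 1966.

[Ab] W. Abikoff, *The Real Analytic Theory of Teichmüller Space*, Springer Lecture Notes **820**, 1980.

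[ALM] Ll. Alsedà, J. Llibre and M. Misiurewicz, *Combinatorial Dynamics and Entropy in Dimension One*, 2nd ed., World Scientific, 2000.

[BvS] H. Bruin and S. van Strien, "Monotonicity of entropy for real multimodal maps", *J. Amer. Math. Soc.* **28** (2015) 1–61.

[DGMT] S. P. Dawson, R. Galeeva, J. Milnor and C. Tresser, "A monotonicity conjecture for real cubic maps", in *Real and Complex Dynamical Systems*, Kluwer, 1995, 165–183; arXiv:math/9310235.

[DH] A. Douady and J. H. Hubbard, "A proof of Thurston's topological characterization of rational functions", *Acta Math.* **171** (1993) 263–297.

[dMvS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[G] Y. Gao, "Monotonicity of entropy for unimodal real quadratic rational maps", *Discrete Contin. Dyn. Syst.* **42** (2022) 5377–5386.

[He] C. Heckman, *Monotonicity and the construction of quasiconformal conjugacies in the real cubic family*, Thesis, Stony Brook, 1996.

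[Hu] J. H. Hubbard, *Teichmüller Theory*, Vol. 1, Matrix Editions, 2006.

[K] O. Kozlovski, "On the structure of isentropes of real polynomials", *J. London Math. Soc.* **100** (2019) 159–182.

[KSvS] O. Kozlovski, W. Shen and S. van Strien, "Rigidity for real polynomials", *Ann. Math.* **165** (2007) 749–841.

[LS] J. Leray and J. Schauder, "Topologie et équations fonctionnelles", *Ann. Sci. École Norm. Sup.* **51** (1934) 45–78.

[LSvS] G. Levin, W. Shen and S. van Strien, "Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps", *Nonlinearity* **33** (2020) 3970–4012.

[Mi] E. Michael, "Topologies on spaces of subsets", *Trans. Amer. Math. Soc.* **71** (1951) 152–182.

[MSz] M. Misiurewicz and W. Szlenk, "Entropy of piecewise monotone mappings", *Studia Math.* **67** (1980) 45–63.

[MT] J. Milnor and C. Tresser, "On entropy and monotonicity for real cubic maps", *Commun. Math. Phys.* **209** (2000) 123–178.

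[MTh] J. Milnor and W. Thurston, "On iterated maps of the interval", Springer Lecture Notes **1342** (1988) 465–563.

[N] S. Nadler, *Continuum Theory: An Introduction*, Dekker, 1992.

[Ts] M. Tsujii, "A simple proof for monotonicity of entropy in the quadratic family", *Ergodic Theory Dynam. Systems* **20** (2000) 925–933.

[vS] S. van Strien, "Thurston algorithm for real entire maps: existence and uniqueness", arXiv:2611.07818 (2026).

[W] G. T. Whyburn, *Analytic Topology*, Amer. Math. Soc. Colloq. Publ. **28**, 1942.
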